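\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\title{Elementarily henselian fields of positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Fact}[Th]{Fact}
\newtheorem{Q}[Th]{Question}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
\newtheorem*{Def}{Definition}
\newtheorem*{Rem}{Remark}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\perf}{\mathrm{perf}}

\begin{document}

\begin{abstract}
Jahnke and Koenigsmann asked whether a field whose elementarily equivalent fields are all henselian must carry a non-trivial henselian valuation definable without parameters. Anscombe and Jahnke settled this in characteristic $0$. We give a positive answer in characteristic $p$ for all perfect fields, and more generally for all fields, of any degree of imperfection, whose canonical henselian valuation has perfect residue field. For arbitrary fields, we show that the only possible obstruction is a positive value which can be singled out without parameters. Separably closed fields are excluded throughout. The case of imperfect residue fields remains open in general.
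\end{abstract}

\maketitle

\section{Introduction}
We consider the problem of deciding which fields carry a non-trivial henselian valuation whose valuation ring is definable in the language of rings without parameters. A field is \emph{henselian} if it has some non-trivial henselian valuation, and \emph{elementarily henselian} if every field elementarily equivalent to it is henselian. These notions differ \cite{PZ78}. A field with a $\emptyset$-definable non-trivial henselian valuation is clearly elementarily henselian.

Jahnke and Koenigsmann \cite{JK17} found sufficient conditions for the existence of such a valuation. They called for a complete classification, and they asked whether it is given by the necessary condition above \cite[Question 5.6]{JK17}. Separably closed fields, which define no non-trivial valuation, have to be set aside. Anscombe and Jahnke \cite{AJ18} answered the question in characteristic $0$. Writing $v_K$ for the canonical henselian valuation of $K$, the answer is yes if $v_K$ has residue characteristic $0$, and no in mixed characteristic. They do not treat the question in characteristic $p$. There, Ketelsen, Ramello and Szewczyk \cite{KRS24} have determined which perfect fields carry a non-trivial henselian valuation definable \emph{with} parameters.

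Our main result, Theorem C below, answers the question in characteristic $p$ whenever the residue field $Kv_K$ is perfect. It rests on two results which hold in every characteristic, put no condition on the residue field, and use no Ax--Kochen/Ershov principle.

The first is proved in Section \ref{sec:min}. It describes the fields without definable henselian valuations by a minimum principle.

\begin{ThmA}
Let $K$ be a henselian field which is neither separably closed nor real closed. Then $K$ has no definable non-trivial henselian valuation if and only if
\begin{enumerate}
\item $Kv_K\neq Kv_K^{\sep}$ \emph{and}
\item $v_KK$ is divisible \emph{and}
\item for every non-empty definable $S\subseteq K^\times$, if $v_K(S)$ is bounded below, then it has a least element.
\end{enumerate}
\end{ThmA}

The necessity of (1) and (2) is known from \cite{JK15a} and \cite{JK17}. Condition (3) abstracts the way in which \cite{KRS24} obtains valuations from the cuts attached to defect extensions.

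In Section \ref{sec:par}, we identify the only way in which the question can have a negative answer.

\begin{ThmB}
Let $K\neq K^{\sep}$ be elementarily henselian. Then exactly one of the following holds.
\begin{enumerate}
\item $K$ has a $\emptyset$-definable non-trivial henselian valuation.
\item No $L\equiv K$ has a definable non-trivial henselian valuation, and there is a parameter-free formula $\theta(x)$ such that, for every $L\equiv K$, we have $\theta(L)\subseteq L^\times$ and $v_L(\theta(L))$ has a least element, which is positive.
\end{enumerate}
\end{ThmB}

The counterexamples of \cite{AJ18} in mixed characteristic fall under (2), with $\theta(x)$ the formula $x=p$. We take the idea of using the Omitting Types Theorem from \cite{AJ18}, but we apply it to a different type, so that no definable henselian valuation has to be known in advance.

In a perfect field of characteristic $p$, the Frobenius automorphism multiplies all values by $p$, and this excludes (2). An imperfect field has no such automorphism in general. In Section \ref{sec:frob}, we show that under suitable assumptions Frobenius still preserves the types of elements having $p^n$th roots for all $n$. In Section \ref{sec:p}, we deduce the following.

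\begin{ThmC}
Let $K\neq K^{\sep}$ be a field of characteristic $p>0$. Assume that some $L\equiv K$ has a henselian valuation, possibly trivial, with perfect residue field. Then $K$ has a $\emptyset$-definable non-trivial henselian valuation if and only if $K$ is elementarily henselian.
\end{ThmC}

The assumption holds for all perfect fields, and for all henselian fields with finitely many Artin--Schreier extensions (Corollary \ref{cor:AS}). We also obtain the same conclusion for power series fields over non-henselian coefficient fields, perfect or not (Corollary \ref{cor:hahn}).

This is not a complete solution in characteristic $p$. When the residue field is imperfect, we only show that a counterexample would have to be of a very restricted kind (Corollary \ref{cor:rest}).

\section{Comparable valuations}
For a valuation $v$ on $K$, the symbols $\OO_v$, $\mm_v$, $vK$ and $Kv$ stand for its ring, maximal ideal, value group and residue field. Unless we say otherwise, \emph{definable} means definable with parameters in the language of rings. We use freely that coarsenings of henselian valuations are henselian. Our general reference is \cite{EP05}.

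\subsection{The canonical henselian valuation}
Two henselian valuations on $K$ are comparable as soon as one of them has a residue field which is not separably closed. If no henselian valuation on $K$ has separably closed residue field, then there is a finest henselian valuation, and this is $v_K$. Otherwise $v_K$ is the coarsest henselian valuation with separably closed residue field. See \cite[\S 4.4]{EP05}.

We need two known sources of definable valuations.

\begin{Fact}\label{fact:known}
Let $K\neq K^{\sep}$.
\begin{enumerate}
\item If $Kv_K$ is separably closed, then $K$ has a $\emptyset$-definable non-trivial henselian valuation \cite[Theorem 3.10]{JK15a}.
\item A henselian valuation on $K$ with non-divisible value group has a definable non-trivial coarsening \cite[Proposition 4.2]{JK17}.
\end{enumerate}
\end{Fact}

In the comparability statement above, only one of the two valuations has to be henselian.

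\begin{Lem}\label{lem:comp}
Let $v$ and $w$ be valuations on $K$. If $v$ is henselian and $Kw$ is not separably closed, then $v$ and $w$ are comparable.
\end{Lem}
\begin{proof}
Let $(K',w')$ be the henselization of $(K,w)$, and let $v'$ be the extension of $v$ to $K'$. Both $v'$ and $w'$ are henselian, and $K'w'=Kw$. Hence they are comparable, and so are their restrictions to $K$.
\end{proof}

\subsection{An auxiliary definable valuation}
Let $\ell$ be a prime and $F$ a henselian field with a Galois extension of degree $\ell$. The canonical $\ell$-henselian valuation $v_F^\ell$ is non-trivial and comparable with every henselian valuation on $F$ (see \cite[\S 2]{JK17}). By the main theorem of \cite{JK15b}, it is $\emptyset$-definable under two provisos: $F$ contains a primitive $\ell$th root of unity if $\mathrm{char}(F)\neq\ell$, and $\sqrt{-1}\in F$ if $\ell=2$ and $\mathrm{char}(F)=0$. The following consequence is noted in the introduction of \cite{JK17}.

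\begin{Lem}\label{lem:u}
Let $K$ be henselian and neither separably closed nor real closed. Then $K$ has a definable non-trivial valuation $u$ which is comparable with $v_K$.
\end{Lem}
\begin{proof}
By the Artin--Schreier theorem, $K(\sqrt{-1})$ has a proper finite Galois extension. Let $F_0$ be the fixed field of a subgroup of prime order $\ell$ of its Galois group. Let $F$ be obtained from $F_0$ by adjoining the $\ell$th roots of unity. As $[F:F_0]<\ell$, the field $F$ still has a Galois extension of degree $\ell$, and it satisfies both provisos. Since $F$ is interpretable in $K$, the restriction $u$ of $v_F^\ell$ to $K$ is definable. It is non-trivial because $F/K$ is algebraic. It is comparable with $v_K$ because $v_F^\ell$ is comparable with the extension of $v_K$ to $F$.
\end{proof}

\section{Definable sets of values}\label{sec:min}
We first prove the minimum principle. Afterwards we work out what it says in characteristic $p$.

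\begin{ThmA}
Let $K$ be a henselian field which is neither separably closed nor real closed. Then $K$ has no definable non-trivial henselian valuation if and only if
\begin{enumerate}
\item $Kv_K\neq Kv_K^{\sep}$ \emph{and}
\item $v_KK$ is divisible \emph{and}
\item for every non-empty definable $S\subseteq K^\times$, if $v_K(S)$ is bounded below, then it has a least element.
\end{enumerate}
\end{ThmA}
\begin{proof}
Write $v=v_K$, and assume that $K$ has no definable non-trivial henselian valuation. Then (1) and (2) hold by Fact \ref{fact:known}. The valuation $u$ of Lemma \ref{lem:u} cannot be a coarsening of $v$, so $\OO_u\subseteq\OO_v$ and $\mm_v\subseteq\mm_u$.

Let $S$ be as in (3), and suppose that $v(S)$ has no least element. Consider the definable sets
$$J=\bigcup_{s\in S}s\OO_u\qquad\text{and}\qquad R=\{x\in K\mid xJ\subseteq J\}.$$
The set $J$ is a union of a chain of $\OO_u$-modules, so it is an $\OO_u$-module and $R$ is a ring. We have $J\neq 0$. We also have $J\neq K$, since $v(J)$ is bounded below. Thus $R\neq K$.

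Take $x\in\OO_v$ and $s\in S$, and choose $s'\in S$ with $v(s')<v(s)$. Then $xs/s'\in\mm_v\subseteq\OO_u$, so $xs\OO_u\subseteq s'\OO_u\subseteq J$. This shows $\OO_v\subseteq R$. Hence $R$ is a definable non-trivial henselian valuation ring, a contradiction.

Conversely, assume (1)--(3), and let $w$ be a non-trivial henselian valuation. By (1), $w$ is the coarsening of $v$ given by a proper convex subgroup $\Delta$ of $vK$. The set $v(\mm_w\setminus\{0\})$ consists of all $\alpha>\Delta$. By (2), it contains $\alpha/2$ whenever it contains $\alpha$, so it has no least element. By (3), $w$ is not definable.
\end{proof}

\begin{Cor}\label{cor:max}
Let $K$ be as in Theorem A, with no definable non-trivial henselian valuation. Let $F/K$ be finite, let $v$ be the extension of $v_K$ to $F$, and let $f\in F[X_1,\dots,X_n]$. If $v(f(F^n))$ is bounded above by an element of $vF$, then it has a greatest element.
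\end{Cor}
\begin{proof}
The set $S=\{N_{F/K}(f(x))^{-1}\mid x\in F^n\}$ is definable in $K$. Since $v_K$ is henselian, we have $v(N_{F/K}(y))=[F:K]\,v(y)$ for all $y\in F^\times$. Now apply Theorem A(3) to $S$.
\end{proof}

A henselian valued field of characteristic $p$ is \emph{tame} if it is defectless, its value group is $p$-divisible and its residue field is perfect. Tame fields are perfect and form an elementary class \cite{Ku16}.

\begin{Prop}\label{prop:tame}
Let $K\neq K^{\sep}$ be a henselian field of characteristic $p$ with no definable non-trivial henselian valuation. Assume that $Kv_K$ is perfect. Then $(K,v_K)$ is dense in its perfect hull $K^{\perf}$, and $K^{\perf}$ is tame.
\end{Prop}
\begin{proof}
Write $v$ for $v_K$ and for its extensions to algebraic extensions of $K$. Every finite extension $F$ of $K$ has divisible value group and perfect residue field. Therefore
\begin{equation}\label{eq:approx}
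\text{for each }a\in F^\times\text{ there is }c\in F\text{ with }v(a-c^p)>v(a).
\end{equation}

Let $a\in K\setminus K^p$. By \eqref{eq:approx}, the set $\{v(a-x^p)\mid x\in K\}$ has no greatest element. By Corollary \ref{cor:max}, it is unbounded. Thus $K^p$ is dense in $K$. Applying Frobenius, $K^{1/p^n}$ is dense in $K^{1/p^{n+1}}$ for all $n$, so $K$ is dense in $K^{\perf}$.

Next, let $F/K$ be finite and let $F'/F$ be generated by a root of an irreducible polynomial $X^p-X-a$. By Hensel's Lemma, all elements $a-(x^p-x)$ with $x\in F$ have value at most $0$. By Corollary \ref{cor:max}, we may change $a$ so that $v(a)$ is the greatest of these values. Suppose $v(a)<0$, and take $c$ as in \eqref{eq:approx}. Then $v(c)=v(a)/p>v(a)$, so $v(a-c^p+c)>v(a)$, which is impossible. Hence $v(a)=0$. By Hensel's Lemma again, the reduction of $X^p-X-a$ has no root in $Fv$. It follows that $[F'v:Fv]=p$.

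Now let $N/K$ be a finite Galois extension, and let $N_0$ be the fixed field of a Sylow $p$-subgroup. By Ostrowski's Lemma, $[N_0v:Kv]=[N_0:K]$. The extension $N/N_0$ is a tower of Artin--Schreier extensions, so the previous paragraph gives $[Nv:Kv]=[N:K]$.

Every finite extension of $K^{\perf}$ lies in some such $N^{\perf}$. We have $[N^{\perf}:K^{\perf}]=[N:K]$, $N^{\perf}v=Nv$ and $K^{\perf}v=Kv$. Hence $K^{\perf}$ is defectless, and so it is tame.
\end{proof}

\section{Removing parameters}\label{sec:par}
In this section, we prove Theorem B. The first step turns elementary henselianity into a single formula.

\begin{Lem}\label{lem:theta}
Let $K$ be elementarily henselian. There is a parameter-free formula $\theta(x)$ with the following property. For every $L\equiv K$, the set $\theta(L)$ is a non-empty subset of $L^\times$, and each of its elements lies in the maximal ideal of some henselian valuation on $L$.
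\end{Lem}
\begin{proof}
Let $\mathcal{C}$ be the class of pairs $(L,t)$, where $L$ is a field, $t\in L^\times$, and $w(t)>0$ for some henselian valuation $w$ on $L$. This class is closed under isomorphisms and ultraproducts. A henselian valuation restricts to a henselian valuation on every relatively algebraically closed subfield, so $\mathcal{C}$ is also closed under elementary substructures. By the Keisler--Shelah theorem, there is a set $\Sigma(x)$ of parameter-free formulae such that $(L,t)\in\mathcal{C}$ if and only if $L\models\Sigma(t)$.

By assumption, $\Sigma$ is realized in every model of the complete theory $\mathrm{Th}(K)$. By the Omitting Types Theorem, some formula $\theta(x)$ is consistent with $\mathrm{Th}(K)$ and implies all of $\Sigma$ modulo $\mathrm{Th}(K)$.
\end{proof}

The second step uses $\theta$ to pick one valuation out of a definable family. For the formula $x=p$, the next result is the equivalence in mixed characteristic proved in \cite{AJ18}.

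\begin{Prop}\label{prop:remove}
Let $L\neq L^{\sep}$ be elementarily henselian. If $L$ has a definable non-trivial henselian valuation, then it has a $\emptyset$-definable one.
\end{Prop}
\begin{proof}
By Fact \ref{fact:known}(1), we may assume that no henselian valuation on $L$ has separably closed residue field. Then $v=v_L$ is the finest henselian valuation, so the formula $\theta$ of Lemma \ref{lem:theta} satisfies $\theta(L)\subseteq\mm_v$.

Let $w$ be a non-trivial henselian valuation with $\OO_w=\phi(L,a)$. There is an irreducible separable polynomial over $Lw$ of some degree $d>1$. Let $\mathcal{W}$ be the family of all sets $\phi(L,a')$ which are valuation rings different from $L$ and whose residue field has an irreducible separable polynomial of degree $d$. The set of admissible parameters $a'$ is $\emptyset$-definable, and $\OO_w\in\mathcal{W}$. By Lemma \ref{lem:comp}, every member of $\mathcal{W}$ is comparable with both $\OO_v$ and $\OO_w$.

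Let $\mathcal{W}^+$ consist of those members of $\mathcal{W}$ whose maximal ideal does not contain $\theta(L)$. Such a ring is not contained in $\OO_v$, since its maximal ideal would then contain $\mm_v$. Hence it contains $\OO_v$. We distinguish two cases.
\begin{enumerate}
\item \emph{$\mathcal{W}^+\neq\emptyset$.} The intersection of $\mathcal{W}^+$ is a $\emptyset$-definable proper subring of $L$ containing $\OO_v$.
\item \emph{$\mathcal{W}^+=\emptyset$.} The union of $\mathcal{W}$ is $\emptyset$-definable. It equals the union of the chain of those members which contain $\OO_w$, so it is a ring containing $\OO_w$. It is a proper subring of $L$, because it does not contain $t^{-1}$ for $t\in\theta(L)$.
\end{enumerate}
In both cases we have found a $\emptyset$-definable non-trivial henselian valuation ring.
\end{proof}

\begin{ThmB}
Let $K\neq K^{\sep}$ be elementarily henselian. Then exactly one of the following holds.
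\begin{enumerate}
\item $K$ has a $\emptyset$-definable non-trivial henselian valuation.
\item No $L\equiv K$ has a definable non-trivial henselian valuation, and there is a parameter-free formula $\theta(x)$ such that, for every $L\equiv K$, we have $\theta(L)\subseteq L^\times$ and $v_L(\theta(L))$ has a least element, which is positive.
\end{enumerate}
\end{ThmB}
\begin{proof}
The two alternatives exclude each other. Assume that (1) fails, and let $L\equiv K$. Property (1) is preserved under elementary equivalence, so it fails for $L$. By Proposition \ref{prop:remove}, $L$ has no definable non-trivial henselian valuation.

The field $L$ is henselian and not separably closed. It is not real closed either, since $\mathbb{R}$ is not henselian. So Theorem A applies to $L$. By its condition (1), $v_L$ is the finest henselian valuation on $L$. Hence the formula $\theta$ of Lemma \ref{lem:theta} defines a non-empty subset of $\mm_{v_L}\setminus\{0\}$. By condition (3), $v_L(\theta(L))$ has a least element.
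\end{proof}

Proposition \ref{prop:remove} also gives a classification which is valid in all characteristics.

\begin{Cor}
A field $K\neq K^{\sep}$ has a $\emptyset$-definable non-trivial henselian valuation if and only if it is elementarily henselian and has a definable non-trivial henselian valuation.
\end{Cor}

\section{Frobenius on the perfect core}\label{sec:frob}
The \emph{perfect core} of a field $L$ of characteristic $p$ is the perfect subfield $L^{p^\infty}=\bigcap_n L^{p^n}$. We show that, for the fields of Proposition \ref{prop:tame}, Frobenius preserves the types of its elements. This is close to the Ax--Kochen/Ershov principles for separably tame fields, proved by Kuhlmann and Pal \cite{KP16} in finite degree of imperfection and by Anscombe \cite{An25} in general. We give a direct argument, which treats all degrees of imperfection at once and needs only the following theorem on tame fields.

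\begin{Fact}[{\cite[Theorem 1.4]{Ku16}}]\label{fact:AKE}
Let $(N,v)\subseteq(M,v)$ be tame fields with $vN\prec vM$ and $Nv\prec Mv$. Then $(N,v)\prec(M,v)$.
\end{Fact}

In this section, formulae and types are taken in the language of valued fields.

\begin{Lem}\label{lem:open}
Let $(\MM,v)$ be an $\aleph_1$-saturated, non-trivially valued tame field of characteristic $p$. Let $A\subseteq\MM$ be a countable subfield, and let $z\in\MM^n$ be algebraically independent over $A$. Then all tuples in some neighbourhood of $z$ have the same type over $A$ as $z$.
\end{Lem}
\begin{proof}
Choose a countable $N\prec\MM$ containing $A$ and $z$. Let $w$ be the coarsening of $v$ given by the convex hull of $vN$. It is henselian and trivial on $N$. By saturation, it is non-trivial on $\MM$. So the tuples $z'$ with $w(z_i'-z_i)>0$ for all $i$ form a neighbourhood of $z$. Fix such a $z'$. We construct a field embedding $\sigma\colon N\to\MM$ over $A$ with $\sigma(z)=z'$ and
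\begin{equation}\label{eq:close}
w(\sigma(x)-x)>0\quad\text{for all }x\in N.
\end{equation}

Extend $z$ to a transcendence basis $Z$ of $N/A$. Define $\sigma$ on $A[Z]$ by sending $z$ to $z'$ and fixing $A$ and the rest of $Z$. Then \eqref{eq:close} holds on $A[Z]$. Non-zero elements of $N$ are $w$-units, so $\sigma$ is injective and extends to $A(Z)$, still satisfying \eqref{eq:close}. As $\MM$ is perfect, $\sigma$ extends further to $A(Z)^{\perf}\subseteq N$, and \eqref{eq:close} persists.

Suppose $\sigma$ is defined on a field $N_1$ between $A(Z)^{\perf}$ and $N$, and let $x\in N$. The minimal polynomial $g$ of $x$ over $N_1$ is separable, so $w(g'(x))=0$. Moreover $\sigma(g)\equiv g$ modulo $\mm_w$. By Hensel's Lemma, $\sigma(g)$ has a root $x'$ with $w(x'-x)>0$. Setting $\sigma(x)=x'$ extends $\sigma$ to $N_1(x)$ and preserves \eqref{eq:close}. By Zorn's Lemma, we obtain $\sigma$ on all of $N$.

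By \eqref{eq:close}, we have $v(\sigma(x)-x)>v(x)$ for all $x\in N^\times$. Hence $\sigma$ is an embedding of valued fields, and the tame field $\sigma(N)$ has value group $vN$ and residue field $Nv$. Fact \ref{fact:AKE} gives $\sigma(N)\prec\MM$. Thus $\sigma$ is elementary, and $z'$ has the same type over $A$ as $z$.
\end{proof}

We use two standard facts on $p$-bases (see \cite[Chapter V, \S\S 13, 15, 16]{Bou}). First, an extension $E/B$ is separable if and only if a $p$-basis of $B$ remains $p$-independent in $E$. Second, any relative $p$-basis of a finitely generated separable extension is a separating transcendence basis.

\begin{Prop}\label{prop:frob}
Let $(L,v)$ be a non-trivially valued field of characteristic $p$ which is dense in its perfect hull $M$, and assume that $(M,v)$ is tame. Let $(\MM,v,\LL)$ be an $\aleph_1$-saturated elementary extension of $(M,v,L)$. Then, for every $t\in\LL^{p^\infty}$, the elements $t$ and $t^{1/p}$ have the same type in $(\LL,v)$.
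\end{Prop}
\begin{proof}
Put $\LL_1=\LL$ and $\LL_2=\LL^p$. For $i=1,2$, we have:
\begin{enumerate}[(a)]
\item $\LL_i$ is dense in $\MM$;
\item every simple root in $\MM$ of a polynomial over $\LL_i$ lies in $\LL_i$.
\end{enumerate}
For $i=1$, these are first-order properties of $(M,v,L)$. They carry over to $i=2$ because Frobenius is an automorphism of $(\MM,\OO_v)$ mapping $\LL_1$ onto $\LL_2$.

Let $\mathcal{I}$ be the set of isomorphisms $f\colon A_1\to A_2$ between countable subfields $A_i\subseteq\LL_i$ such that both extensions $\LL_i/A_i$ are separable and $f$ is a partial elementary map of $(\MM,v)$. We claim that $\mathcal{I}$ has the back-and-forth property between $\LL_1$ and $\LL_2$. The two directions are symmetric. So we take $f\in\mathcal{I}$ and $x\in\LL_1$, and extend $f$ to $x$.

Choose a countable elementary subfield $B\prec\LL_1$ containing $A_1$ and $x$. Then $\LL_1/B$ and $B/A_1$ are separable. Let $C$ be a $p$-basis of $B$ over $A_1$. It is $p$-independent over $A_1$ in $\LL_1$ as well. It suffices to find a map $g\colon B\to\LL_2$ extending $f$ which is elementary in $(\MM,v)$ and such that $g(C)$ is $p$-independent over $A_2$ in $\LL_2$. Indeed, a $p$-basis of $g(B)$ then remains $p$-independent in $\LL_2$, so $g\in\mathcal{I}$.

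The requirements on $g$ form a set of formulae in countably many variables over $A_2$, in the structure $(\MM,v,\LL)$. By saturation, it is enough to solve the following finite problem. We are given a finite tuple $y$ from $B$, a subtuple $c$ of $y$ with distinct entries from $C$, and a formula $\psi$ over $A_1$ with $(\MM,v)\models\psi(y)$. We need a tuple $y'$ in $\LL_2$ with $(\MM,v)\models\psi^f(y')$ whose corresponding subtuple $c'$ is $p$-independent over $A_2$ in $\LL_2$. Here $\psi^f$ is obtained by applying $f$ to the parameters of $\psi$.

The extension $A_1(y)/A_1$ is finitely generated and separable, and $c$ is $p$-independent in it. So $c$ extends to a separating transcendence basis $z$. After enlarging $y$, we may assume that $z$ is a subtuple of $y$. Each entry $y_j$ is a simple root of $P_j(z,Y)$ for some polynomial $P_j$ over $A_1$. Let $\chi(Z)$ be the formula over $A_1$ which says:
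\begin{quote}
there is a tuple $y$ satisfying $\psi$, having $Z$ as its designated subtuple, such that each $y_j$ is a simple root of $P_j(Z,Y)$.
\end{quote}
Then $(\MM,v)\models\chi(z)$. Since $f$ is elementary and $\MM$ is $\aleph_1$-saturated, some tuple in $\MM$ is algebraically independent over $A_2$ and satisfies $\chi^f$. By Lemma \ref{lem:open}, $\chi^f$ holds on a product $U$ of non-empty open balls.

We now choose a tuple $z'\in U$ with entries in $\LL_2$ whose subtuple $c'$ is $p$-independent over $A_2$ in $\LL_2$. Let $m$ be the length of $c$. We first check that
$$[\LL_2:\LL_2^pA_2]\geq p^m.$$
If $[\LL:\LL^p]$ is finite, then separability gives $[\LL_i:\LL_i^pA_i]=[\LL_i:\LL_i^p]/[A_i:A_i^p]$. This number is the same for $i=1$ and $i=2$, and it is at least $p^m$ for $i=1$. If $[\LL:\LL^p]$ is infinite, then $[\LL_2:\LL_2^pA_2]$ is infinite by saturation, since $A_2$ is countable.

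Thus, once $c_1',\dots,c_{j-1}'$ have been chosen for some $j\leq m$, the field $\LL_2^pA_2(c_1',\dots,c_{j-1}')$ is a proper subfield of $\LL_2$. A proper subfield contains no non-empty open ball of $\LL_2$. By (a), we can therefore choose $c_j'\in\LL_2$ in the prescribed ball and outside this subfield. The remaining entries of $z'$ are chosen using (a).

Let $y'$ in $\MM$ witness $\chi^f(z')$. Each $y_j'$ is a simple root of a polynomial over $\LL_2$, so it lies in $\LL_2$ by (b). This solves the finite problem and proves the claim.

The members of $\mathcal{I}$ preserve the valuation. By the claim, they are partial elementary maps from $(\LL_1,v)$ to $(\LL_2,v)$. For $t\in\LL^{p^\infty}$, the field $A=\mathbb{F}_p(t)^{\perf}$ is a countable perfect subfield of both $\LL_1$ and $\LL_2$, so the identity on $A$ belongs to $\mathcal{I}$. Hence $t$ has the same type in $(\LL,v)$ as in $(\LL^p,v)$. By Frobenius, the latter is the type of $t^{1/p}$ in $(\LL,v)$.
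\end{proof}

\begin{Cor}\label{cor:novalue}
Let $(L,v)$ be as in Proposition \ref{prop:frob}, and let $S\subseteq L^\times$ be $\emptyset$-definable in $(L,v)$. If $v(S)$ has a least element $\gamma$, then $\gamma=0$.
\end{Cor}
\begin{proof}
By density, $vL=vM$, and this group is $p$-divisible. So every $L^{p^n}$ contains an element of value $\gamma$. By saturation, there is $t\in\LL^{p^\infty}$ with $v(t)=\gamma$. The statement ``$v(x)$ is the least element of $v(S)$'' is a parameter-free formula which holds for $t$ in $(\LL,v)$. By Proposition \ref{prop:frob}, it also holds for $t^{1/p}$. Thus $\gamma=\gamma/p$.
\end{proof}

\section{Fields of positive characteristic}\label{sec:p}

\subsection{Perfect residue fields}
We can now put the pieces together.

\begin{ThmC}
Let $K\neq K^{\sep}$ be a field of characteristic $p>0$. Assume that some $L\equiv K$ has a henselian valuation, possibly trivial, with perfect residue field. Then $K$ has a $\emptyset$-definable non-trivial henselian valuation if and only if $K$ is elementarily henselian.
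\end{ThmC}
\begin{proof}
A parameter-free definition of a non-trivial henselian valuation on $K$ defines such a valuation on every field elementarily equivalent to $K$. This gives one direction.

For the other, suppose that $K$ is elementarily henselian and that alternative (2) of Theorem B holds, with formula $\theta$. Let $w$ be a henselian valuation on $L\equiv K$ with $Lw$ perfect. By Theorem A, $v_L$ is the finest henselian valuation on $L$, so it refines $w$. Hence $Lv_L$ is a residue field of the perfect field $Lw$, and so it is perfect. By Proposition \ref{prop:tame}, $(L,v_L)$ is dense in its perfect hull, and the perfect hull is tame. But $v_L(\theta(L))$ has a positive least element, which contradicts Corollary \ref{cor:novalue}.
\end{proof}

Combined with the result of \cite{AJ18} in residue characteristic $0$, this gives the classification proposed in \cite{JK17} for all equicharacteristic canonical valuations with perfect residue field.

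\begin{Cor}
Let $K\neq K^{\sep}$ be a field such that $Kv_K$ is perfect and $\mathrm{char}(Kv_K)=\mathrm{char}(K)$. Then $K$ has no $\emptyset$-definable non-trivial henselian valuation if and only if it is elementarily equivalent to a non-henselian field.
\end{Cor}

Henselian fields which are elementarily equivalent to non-henselian ones do occur in characteristic $p$; see \cite[\S 4]{AJ18}.

For fields with small absolute Galois group, \cite{JK17} answers the question in residue characteristic $0$. In characteristic $p$, we need much less than smallness.

\begin{Cor}\label{cor:AS}
Let $K\neq K^{\sep}$ be an elementarily henselian field of characteristic $p$ with only finitely many Artin--Schreier extensions. Then $K$ has a $\emptyset$-definable non-trivial henselian valuation.
\end{Cor}
\begin{proof}
Let $v$ be a non-trivial henselian valuation on $K$. By Theorem C, it suffices to show that $Kv$ is perfect. Suppose that the residue of $b\in\OO_v$ is not a $p$th power, and take $\pi\in\mm_v\setminus\{0\}$. Assume that
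$$b\pi^{-pn}-b\pi^{-pm}=x^p-x$$
for some $n>m>0$ and $x\in K$. Then $v(x)=-nv(\pi)$, and $(\pi^nx)^p$ has the same residue as $b$, which is impossible. So the elements $b\pi^{-pn}$ lie in distinct cosets of $\{x^p-x\mid x\in K\}$. This gives infinitely many Artin--Schreier extensions, a contradiction.
\end{proof}

\subsection{Imperfect residue fields}
Alternative (2) of Theorem B is excluded by any automorphism which moves all positive values. This settles some cases with imperfect residue field.

\begin{Cor}\label{cor:hahn}
Let $k$ be a non-henselian field of characteristic $p$, let $\Gamma\neq 0$ be an ordered abelian group, and assume that $K=k((\Gamma))$ is not separably closed. Then $K$ has a $\emptyset$-definable non-trivial henselian valuation if and only if it is elementarily henselian.
\end{Cor}
\begin{proof}
Suppose that $K$ is elementarily henselian and satisfies alternative (2) of Theorem B. By Theorem A, $v_K$ is the finest henselian valuation on $K$, and its value group is divisible. As $k$ is not henselian, $v_K$ is the power series valuation. The map
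$$\sum a_\alpha s^\alpha\mapsto\sum a_\alpha s^{2\alpha}$$
is then an automorphism of $K$. It preserves $\theta(K)$ and doubles all values. So the least element of $v_K(\theta(K))$ cannot be positive, a contradiction.
\end{proof}

In general, our results leave the following possibility.

\begin{Cor}\label{cor:rest}
Suppose that $K\neq K^{\sep}$ is an elementarily henselian field of characteristic $p$ without a $\emptyset$-definable non-trivial henselian valuation. Then, for every $L\equiv K$:
\begin{enumerate}
\item $Lv_L$ is imperfect and not separably closed, and $v_LL$ is divisible;
\item over every finite extension $F$ of $L$, the set of values taken by a polynomial on $F^n$ has a greatest element whenever it is bounded above in the value group;
\item some positive element of $v_LL$ is $\emptyset$-definable in $(L,v_L)$.
\end{enumerate}
\end{Cor}
\begin{proof}
Combine Theorems A, B and C with Corollary \ref{cor:max}.
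\end{proof}

Condition (2) is closely related to extremality and to the optimal approximation property, which have been proposed as axioms for valued fields with imperfect residue field and for $\mathbb{F}_p((t))$; see \cite{AK16}. A divisible ordered abelian group has no $\emptyset$-definable positive element. So a counterexample would be a field satisfying (1) and (2) which induces additional structure on its value group. We cannot rule this out, and we end with the corresponding question.

\begin{Q}
Let $(L,v)$ be a henselian valued field of characteristic $p$ with divisible value group and imperfect residue field, satisfying condition {\rm(2)} of Corollary \ref{cor:rest}. Can a positive element of $vL$ be $\emptyset$-definable in $(L,v)$?
\end{Q}

If the answer is no, then Theorem C holds for all fields of characteristic $p$ which are not separably closed.

\end{document}
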